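\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\nb}{\overline{n}}

\begin{document}
\title[A short proof of the precise form of Ahlfors' theorem]{A short proof of the precise form of Ahlfors' second fundamental theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_q$ be a set of $q\ge3$ points on the unit sphere. Consider a simply connected covering surface $\Sigma$ with area $A(\Sigma)$, perimeter $L(\partial\Sigma)$ and $\nb(\Sigma)$ interior points over $E_q$. Ahlfors' second fundamental theorem bounds the error term
\[
R(\Sigma)=(q-2)A(\Sigma)-4\pi\nb(\Sigma)
\]
by a constant multiple of $L(\partial\Sigma)$. G.~Y.~Zhang showed that the least constant $H_0$ is the maximum of $(R+4\pi)/L$ over a class $\mathcal S_0$ of surfaces bounded by at most $q$ circular arcs.

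We give a short proof of this theorem. Covering surfaces are replaced by continuous maps of the disk, which leads to a one-dimensional variational problem for the boundary curve. Kneser's degree inequality shows that the replacement does not change the constant.

The proof also expresses $H_0$ through explicit weights of arcs, shows that the extremal arcs have curvature $(q-2)/H_0$, and yields extremal surfaces under any bound on the perimeter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be the unit sphere of $\mathbb R^3$, identified with $\overline{\mathbb C}$ by stereographic projection and oriented accordingly. Distance $d$, length $L$ and area $A$ are spherical. We write $D(a,r)$ for an open disk on $S$ and $\Delta$ for the unit disk of $\mathbb C$. A set $E_q\subset S$ of $q\ge3$ points is fixed, and $\delta$ is the least distance between two of its points.

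Circular arcs are simple and oriented, and may be whole circles. The \emph{curvature} of an arc is $k=\cot r$, where $r\in(0,\pi)$ is the radius of the disk on its left. The arc is \emph{convex} if $k\ge0$ and \emph{strictly convex} if $k>0$. It is \emph{minor} or \emph{major} if it is less or more than half of its circle.

\begin{definition}
The class $\mathbf F$ of simply connected covering surfaces consists of the pairs $\Sigma=(f,\overline\Delta)$, where $f$ is a continuous, open, finite-to-one, orientation-preserving map of a neighborhood of $\overline\Delta$ into $S$. Equivalently, $\Sigma$ is a closed disk sewn from finitely many topological triangles of $S$. Its boundary is the curve $\partial\Sigma=f|_{\partial\Delta}$. Area and length are counted with multiplicity, and
\[
\nb(\Sigma)=\#\bigl(f^{-1}(E_q)\cap\Delta\bigr),\qquad
R(\Sigma)=(q-2)A(\Sigma)-4\pi\nb(\Sigma).
\]
We put $H_0=\sup_{\Sigma\in\mathbf F}R(\Sigma)/L(\partial\Sigma)$, where the ratio is $0$ if the perimeter is infinite.
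\end{definition}

Three earlier results give the background. None of them is used below.

\medskip
\noindent\textbf{Theorem A} (Ahlfors \cite{Ah}). \emph{$H_0$ is finite.}

\medskip
\noindent\textbf{Theorem B} (Dufresnoy \cite{Du}). \emph{$H_0\le6\pi(q-2)/\delta$.}

\medskip
\noindent\textbf{Theorem C} (Zhang \cite{Zh1}). \emph{Let $E_3=\{0,1,\infty\}$. The supremum of $A(\Sigma)/L(\partial\Sigma)$ over the surfaces with $\nb(\Sigma)=0$ is the maximum $h_0$ of $(A(\mathfrak D)+4\pi)/L(\partial\mathfrak D)$ over the symmetric lenses $\mathfrak D$ with vertices $0,1$ and angle at most $\pi$.}

\medskip
In \cite{Zh2} Zhang determined $H_0$ for every $E_q$. Our aim is a short proof of that result. To state it we need two definitions.

For $p\in S$ let $(t,\phi)$ be geodesic polar coordinates about the antipode of $p$, and put $\omega_p=(1-\cos t)\,d\phi$. This is a primitive of the area form on $S\setminus\{p\}$.

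\begin{definition}\label{def:polygon}
An \emph{edge} is a circular arc $C$ that joins two distinct points $a,b\in E_q$ and contains no other point of $E_q$. Its \emph{weight} is
\begin{equation}\label{eq:W}
W(C)=2\pi+\sum_{c\in E_q\setminus\{a,b\}}\int_C\omega_c .
\end{equation}
A \emph{polygon} is a closed chain $\gamma=C_1+\dots+C_m$ of edges, and $W(\gamma)=\sum_j W(C_j)$. A \emph{cycle} is a polygon whose $m$ vertices are distinct, so that $2\le m\le q$.
\end{definition}

\begin{definition}[{\cite[Definition 1.16]{Zh2}}]\label{def:S0}
A surface $\Sigma\in\mathbf F$ belongs to $\mathcal S_0$ if $\partial\Sigma$ is a cycle $C_1+\dots+C_m$ with the following properties.

(1) The edges are convex and have the same curvature, and none is major.

(2) Each edge lies in an open hemisphere. In particular, its ends are not antipodal.

(3) The number $\deg_{\max}\Sigma=\max_{w\notin\partial\Sigma}\#(f^{-1}(w)\cap\Delta)$ is at most $2m-2$.
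\end{definition}

The main theorem is the following.

\begin{theorem}\label{main}
\textup{(i)} We have
\begin{equation}\label{eq:main}
H_0=\max_{\Sigma\in\mathcal S_0}\frac{R(\Sigma)+4\pi}{L(\partial\Sigma)}
=\max_{\gamma\ \mathrm{a\ cycle}}\frac{W(\gamma)}{L(\gamma)},
\end{equation}
and both maxima are attained.

\textup{(ii)} If $\Sigma\in\mathcal S_0$ attains the first maximum, its edges are strictly convex and minor.

\textup{(iii)} The curvature of these edges is the same for all such $\Sigma$. It equals $(q-2)/H_0$.
\end{theorem}

This contains \cite[Theorem 1.17]{Zh2} in full. The formula in terms of $W$, the exclusion of half circles and the value of the curvature are additions.

A surface of $\mathcal S_0$ attaining the maximum is called \emph{$4\pi$-extremal}. It is \emph{simplest} if it minimizes, among such surfaces and in this order, the number of edges, the perimeter and $\deg_{\max}$. The next statement is \cite[Theorem 1.21]{Zh2}.

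\begin{theorem}\label{simplest}
A simplest $4\pi$-extremal surface exists.
\end{theorem}

The method also solves the problem with bounded perimeter. Let $H_L$ be the supremum of $R(\Sigma)/L(\partial\Sigma)$ over $\mathbf F(L)=\{\Sigma\in\mathbf F:L(\partial\Sigma)\le L\}$. A surface attaining it is \emph{extremal} in $\mathbf F(L)$, and an extremal surface of least perimeter is \emph{precise}.

\begin{theorem}\label{bounded}
For every $L>0$ the class $\mathbf F(L)$ contains a precise extremal surface. The boundary of every extremal surface is a sum $C_1+\dots+C_N$ of circular arcs with the following properties.

\textup{(i)} The arcs are convex and have the same curvature.

\textup{(ii)} At most one is major, a whole circle being major.

\textup{(iii)} Either the boundary is a simple circle containing at most one point of $E_q$, or $N>1$ and each $C_j$ meets $E_q$ exactly in its ends.

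\textup{(iv)} Each $C_j$ lies in an open hemisphere.

\noindent The precise extremal surface can be chosen so that no $C_j$ is closed when $N>1$.
\end{theorem}

This corresponds to \cite[Theorems 1.15 and 13.4]{Zh2}, where $H_L$ is assumed to be continuous at $L$. The wording of Theorem 1.15 there excludes a closed arc for \emph{every} precise extremal surface with $N>1$. Its proof, through Theorem 13.4, excludes it for a suitable one. We prove the latter form only. Theorem \ref{main} does not depend on Theorem \ref{bounded}.

The proof in \cite{Zh2} obtains extremal surfaces as limits of covering surfaces. It has to move branch points \cite{CLZ}, bound the number of sheets \cite{LCZ}, prevent pinching, and bound the number of sides. We avoid these four steps by admitting continuous maps of the disk, with signed area, as competitors. Let $\Phi(\gamma)$ be the supremum of their error terms for a given boundary curve $\gamma$. The curve can then be moved freely off $E_q$, and $\Phi$ is upper semicontinuous (Section \ref{s:fill}). Hence there is a shortest curve with $\Phi\ge\rho$, and the first variation shows that it consists of circular arcs (Section \ref{s:short}). For a polygon, $\Phi$ equals $W-4\pi$ and is attained by a covering surface (Sections \ref{s:sew} and \ref{s:RH}). What remains is a finite-dimensional problem.

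Apart from textbook facts, we quote only Kneser's inequality of 1930. Several devices come from \cite{Zh2}: building a surface from triangles and lunes, comparing it with a closed surface, splitting a polygon into cycles, rotating a closed arc about its vertex, and varying two major arcs against each other. The use of $f(z^n)$ also appears there, with a reference to \cite{LSZ}. The Gauss--Bonnet approach to covering surfaces goes back to Ahlfors \cite{Ah2}. Lemma \ref{l:value} is an analogue of the fact that immersed surfaces are extremal among all maps with the same geodesic boundary; see Calegari \cite{Ca}.

\section{Elementary properties of fillings}\label{s:fill}

From now on a \emph{curve} is a rectifiable closed curve $\gamma:\partial\Delta\to S$. A \emph{filling} of $\gamma$ is a continuous extension $g:\overline\Delta\to S$ for which $\nb(g)=\#(g^{-1}(E_q)\cap\Delta)$ is finite. Its \emph{signed area} is
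\begin{equation}\label{eq:area}
A(g)=4\pi\deg(g,p)+\int_\gamma\omega_p\qquad(p\notin\gamma),
\end{equation}
where $\deg(g,p)$ is the Brouwer degree.

For Lipschitz maps, Stokes' formula identifies \eqref{eq:area} with $\int_\Delta g^*dA$. Since $\omega_p-\omega_{p'}$ is closed, smooth approximation shows that \eqref{eq:area} is independent of $p$ for every filling. Signed area is clearly additive under sewing.

Let $J$ turn tangent vectors to the left by a right angle. For a tangent vector $v$ at $x$,
\begin{equation}\label{eq:omega}
\omega_p(v)=-\frac{\langle p,Jv\rangle}{1-\langle p,x\rangle}.
\end{equation}
As a function of $p$ this is integrable over $S$, with mean zero by symmetry. Averaging \eqref{eq:area} over $p$ therefore gives $A(g)=\int_S\deg(g,p)\,dA(p)$. For a covering surface this is the usual area.

Put $R(g)=(q-2)A(g)-4\pi\nb(g)$ and
\[
\Phi(\gamma)=\sup\{R(g):g\text{ is a filling of }\gamma\}.
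\]
We need not know in advance that $\Phi$ is finite. Every $\Sigma\in\mathbf F$ of finite perimeter satisfies $R(\Sigma)\le\Phi(\partial\Sigma)$.

\begin{lemma}\label{l:move}
Let a Lipschitz homotopy carry $\gamma_0$ to $\gamma_1$, moving either the whole curve or one arc with its ends fixed. Suppose that the moving part, apart from these ends, stays off $E_q$ before the final moment. If $\mathcal A$ is the signed area swept out, counted positively to the right, then
\[
\Phi(\gamma_1)\ge\Phi(\gamma_0)+(q-2)\mathcal A .
\]
\end{lemma}

\begin{proof}
Sew the homotopy onto a filling of $\gamma_0$. This gives a filling of $\gamma_1$, adds $\mathcal A$ to the area, and creates no interior point over $E_q$.
\end{proof}

\begin{lemma}\label{l:usc}
If $\gamma_n\to\gamma$ uniformly and the lengths $L(\gamma_n)$ are bounded, then $\limsup\Phi(\gamma_n)\le\Phi(\gamma)$.
\end{lemma}

\begin{proof}
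Fix $p\notin\gamma$ and $\eta>0$ with $2\eta<d(p,\gamma)$ and $4\eta<\delta$. Divide $\partial\Delta$ into finitely many closed arcs $I$ with $\operatorname{diam}\gamma(I)<\eta$. Let $K$ be the union of the division points and of those arcs $I$ for which $\gamma(I)$ misses $E_q$. The set $\gamma(K)\setminus E_q$ is compact. Choose $\varepsilon\in(0,\eta)$ smaller than its distance from $E_q$.

Let $n$ be so large that $d(\gamma_n(z),\gamma(z))<\varepsilon$ for all $z$, and let $g$ fill $\gamma_n$. For some $t<1$ we have
\[
g(sz)\notin E_q,\qquad d(g(sz),\gamma(z))<\varepsilon\qquad(t\le s<1,\ |z|=1).
\]
We keep $g$ on the disk of radius $t$, and redefine it on the remaining annulus so that its boundary values become $\gamma$.

For $z\in K$, map the segment $[tz,z]$ at constant speed onto the shortest arc from $g(tz)$ to $\gamma(z)$. This arc can meet $E_q$ only at its last point.

There remain the quadrilaterals $Q=\{sz:t\le s\le1,\ z\in I\}$ for which $\gamma(I)$ contains a point $a\in E_q$. The map already given on $\partial Q$ has values in $D(a,2\eta)$, and equals $a$ on a nonempty closed set $Z\subset I$. Write it in polar coordinates $(r,\phi)$ about $a$. Since $\partial Q\setminus Z$ is a union of disjoint open arcs, $\phi$ has a continuous real branch there. By Tietze's theorem this branch extends continuously to $Q\setminus Z$. Extend $r$ continuously to $Q$, with $0<r<2\eta$ in the interior. The resulting map of $Q$ is continuous, also on $Z$, and omits $E_q$ outside $Z$.

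We obtain a filling $\tilde g$ of $\gamma$ with $\nb(\tilde g)=\nb(g)$. Both $g$ and $\tilde g$ omit $p$ on the annulus, so they have the same degree at $p$. By \eqref{eq:area},
\[
R(\tilde g)-R(g)=(q-2)\Bigl(\int_\gamma\omega_p-\int_{\gamma_n}\omega_p\Bigr).
\]
The right side does not depend on $g$. It tends to $0$ because the convergence is uniform and the lengths are bounded.
\end{proof}

An orientation-preserving homeomorphic change of parameter does not affect $\Phi$. A curve and its constant-speed parametrization are each a uniform limit of such reparametrizations of the other. By Lemma \ref{l:usc} they have the same $\Phi$, so we may also insert or remove pauses.

\section{Sewing a surface with a given polygonal boundary}\label{s:sew}

\begin{lemma}\label{l:sew}
Every polygon $\gamma=C_1+\dots+C_m$ is the boundary of a surface $\Sigma_\gamma\in\mathbf F$ with
\begin{equation}\label{eq:GB}
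R(\Sigma_\gamma)=W(\gamma)-4\pi .
\end{equation}
If $\gamma$ is a cycle, then $\deg_{\max}\Sigma_\gamma\le2m-2$.
\end{lemma}

\begin{proof}
Two circular arcs $C,C'$ from $a$ to $b\ne a$ become rays from $0$ to $\infty$ under a M\"obius map. A sector of angle in $(0,2\pi]$ therefore gives a one-sheeted \emph{digon} with boundary $C-C'$. If $m=2$, let $\Sigma_\gamma$ be the digon with boundary $C_1+C_2$.

Let $m\ge3$, and let $C_j$ run from $p_j$ to $p_{j+1}$, with indices modulo $m$. Choose a M\"obius coordinate in which $E_q\subset\mathbb C$ and no three points of $E_q$ are collinear. For distinct $a,b,c\in E_q$, let $T(a,b,c)$ be the closed Jordan domain of $S$ on the left of the Euclidean triangle $abca$.

We first span the Euclidean polygon $p_1\dots p_mp_1$, by induction on $m$. For $m=3$ take $T(p_1,p_2,p_3)$. If $m\ge4$ and $p_{j-1}\ne p_{j+1}$ for some $j$, delete $p_j$, span the shorter polygon, and sew on $T(p_{j-1},p_j,p_{j+1})$. Otherwise the vertices alternate between two points. In that case choose a third point $c\in E_q$, and sew the $m$ domains $T(c,p_j,p_{j+1})$ cyclically around $c$.

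Finally, along each segment $[p_j,p_{j+1}]$ sew on the digon with boundary $C_j-[p_j,p_{j+1}]$. The result is a surface $\Sigma_\gamma\in\mathbf F$ with boundary $\gamma$. Its map is locally injective except at points over $E_q$.

For a cycle with $m\ge3$ we have used $m-2$ triangles and $m$ digons. A point off the seams is thus covered at most $2m-2$ times. Since the map is open, this bounds $\deg_{\max}$.

To prove \eqref{eq:GB}, we note that
\begin{equation}\label{eq:circle}
\omega_c=-k\,ds\quad\text{along every circle through }c.
\end{equation}
Indeed, if the disk on the left has center $o$ and radius $r$, the unit tangent $v$ at $x$ satisfies $Jv=(o-x\cos r)/\sin r$. Since $\langle c,o\rangle=\cos r$, formula \eqref{eq:omega} gives $\omega_c(v)=-\cot r$.

Give $\Sigma_\gamma$ the pulled-back spherical metric, and write $A$ and $\nb$ for its area and its number of interior points over $E_q$. Let $\Theta_c$ be the sum of its angles at all points over $c$, in the interior or on the boundary. Put $\Theta=\sum_{c\in E_q}\Theta_c$ and $\kappa=\sum_j\int_{C_j}k\,ds$.

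Remove small neighborhoods of the points over $c$ and apply Stokes' formula. In the limit, $A=\int_\gamma\omega_c+2\Theta_c$. Sum over $c\in E_q$, using \eqref{eq:circle} for the two ends of each edge:
\[
qA=W(\gamma)-2\pi m-2\kappa+2\Theta .
\]
The Gauss--Bonnet formula for a disk with corners and cone points reads
\[
A=2\pi-\kappa-\pi m-2\pi\nb+\Theta .
\]
Subtracting twice the second identity from the first gives \eqref{eq:GB}.
\end{proof}

\section{The Riemann--Hurwitz inequality for continuous maps}\label{s:RH}

We use the following theorem of Kneser \cite{Kn}; see \cite{Ry} for a modern proof. \emph{If a continuous map $M\to N$ between closed connected oriented surfaces has degree $\nu\ge1$, then $\chi(M)\le\nu\chi(N)$.} The next lemma is a known consequence (compare \cite[Proposition 3.1]{BFK}).

\begin{lemma}\label{l:RH}
If $G:S\to S$ is continuous and has degree $\nu\ge1$, then $\#G^{-1}(E_q)\ge(q-2)\nu+2$.
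\end{lemma}

\begin{proof}
We may assume that $n=\#G^{-1}(E_q)$ is finite. Obtain $N$ from $S$ by removing small open disks about the points of $E_q$. Obtain $M$ by removing disks about the points of $G^{-1}(E_q)$, so small that $G$ maps their closures into the former disks. Composing $G$ with the radial retraction $S\setminus E_q\to N$ gives a map $(M,\partial M)\to(N,\partial N)$ of degree $\nu$. Kneser's theorem, applied to the doubles along the boundaries, gives $2(2-n)\le2\nu(2-q)$.
\end{proof}

\begin{lemma}\label{l:value}
A constant curve has $\Phi\le0$. A polygon $\gamma$ has $\Phi(\gamma)=W(\gamma)-4\pi$.
\end{lemma}

\begin{proof}
A filling $g$ of a constant curve induces a map $G:S\to S$, of degree $\nu$ say. We have $A(g)=4\pi\nu$ and $\#G^{-1}(E_q)\le\nb(g)+1$. Hence $R(g)\le0$, trivially if $\nu\le0$ and by Lemma \ref{l:RH} otherwise.

Now let $g$ fill a polygon $\gamma$ with $m$ edges. Sew $g$ and $\Sigma_{-\gamma}$ along their boundaries to get a map $G:S\to S$. Its degree $\nu$ and the number $n=\#G^{-1}(E_q)$ satisfy
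\[
4\pi\nu=A(g)+A(\Sigma_{-\gamma}),\qquad n=\nb(g)+\nb(\Sigma_{-\gamma})+m .
\]
We have $(q-2)\nu-n\le-2$. This follows from Lemma \ref{l:RH} if $\nu\ge1$, and from $n\ge m\ge2$ otherwise. Therefore
\[
R(g)+R(\Sigma_{-\gamma})-4\pi m\le-8\pi .
\]
By \eqref{eq:W}, $W(C)+W(-C)=4\pi$ for each edge. So \eqref{eq:GB} gives $R(\Sigma_{-\gamma})=4\pi m-W(\gamma)-4\pi$, and thus $R(g)\le W(\gamma)-4\pi$. Equality holds for $\Sigma_\gamma$.
\end{proof}

\section{Existence and form of shortest curves}\label{s:short}

For $\rho>0$, call a curve \emph{$\rho$-shortest} if it has least length among the curves with $\Phi\ge\rho$. A \emph{loop} is a circle containing exactly one point of $E_q$, traversed once from that point.

\begin{lemma}\label{l:short}
If some curve has $\Phi\ge\rho>0$, then a $\rho$-shortest curve exists. For each $\rho$-shortest curve $\gamma$ there is $k\ge0$ such that one of the following holds.

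\textup{(a)} $\gamma$ runs one or more times around a circle of curvature $k$ that misses $E_q$.

\textup{(b)} $\gamma$ is a finite sum of edges and loops, all of curvature $k$.
\end{lemma}

\begin{proof}
Parametrize a minimizing sequence with constant speed. Existence follows from the Arzel\`a--Ascoli theorem, the lower semicontinuity of length, and Lemma \ref{l:usc}.

A $\rho$-shortest curve $\gamma$ is not constant, by Lemma \ref{l:value}. Parametrize it by arclength, and let $\Omega$ be the nonempty open set of parameters at which $\gamma\notin E_q$. For a smooth $\mathbb R^3$-valued function $\xi$ with compact support in $\Omega$, put $\gamma_t=(\gamma+t\xi)/|\gamma+t\xi|$. The derivatives at $t=0$ of the swept area and of the length are
\[
\alpha(\xi)=-\int\langle\xi,J\gamma'\rangle\,ds,\qquad
\lambda(\xi)=\int\bigl(\langle\xi',\gamma'\rangle-\langle\xi,\gamma\rangle\bigr)\,ds .
\]
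For small $t$, Lemma \ref{l:move} applies on finitely many arcs that cover the support of $\xi$, or on the whole curve. Since $\gamma$ is $\rho$-shortest, $\alpha(\xi)>0$ implies $\lambda(\xi)\ge0$. The linear functional $\alpha$ is not zero, so $\lambda=k\alpha$ for some $k\ge0$. That is,
\[
\gamma''+\gamma=kJ\gamma'
\]
on $\Omega$ in the sense of distributions. As $J\gamma'=\pm\gamma\times\gamma'$ with a fixed sign, the equation shows successively that $\gamma'$ is Lipschitz on $\Omega$ and that $\gamma$ is smooth there. It then says that $\gamma$ has constant geodesic curvature $k$.

If $\gamma$ misses $E_q$, we have (a). Otherwise, on each component of $\Omega$ the curve follows a circle from a point of $E_q$ until it next meets $E_q$. It thus describes an edge or a loop, of length at least $\min(\delta,2\pi/\sqrt{1+k^2})$. So there are finitely many components. Since $\gamma$ has no pauses, we have (b).
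\end{proof}

We can now return from fillings to covering surfaces.

\begin{theorem}\label{t:reduce}
Let $\gamma_0$ be a curve with $\Phi(\gamma_0)\ge\rho>0$. There is a surface $\Sigma\in\mathbf F$ with
\[
R(\Sigma)\ge\rho,\qquad L(\partial\Sigma)\le L(\gamma_0),
\]
which is either $\Sigma_\gamma$ for a polygon $\gamma$, or a closed disk of radius less than $\pi/2$ that meets $E_q$ in one boundary point only.
\end{theorem}

\begin{proof}
Take a $\rho$-shortest curve $\gamma$. Rotating a circle sweeps out zero signed area: that area depends continuously on the rotation and is a multiple of $4\pi$ by \eqref{eq:area}. By Lemma \ref{l:move}, the following two operations therefore keep $\gamma$ $\rho$-shortest.

First, in case (a) of Lemma \ref{l:short}, rotate $\gamma$ until it first meets $E_q$. We are then in case (b).

Second, consider a loop at $a\in E_q$, of radius $r\le\pi/2$. Rotating it about $a$ sweeps over the whole of $\overline{D(a,2r)}$. If this set contains another point of $E_q$, rotate the loop until it first meets such a point. It then becomes a sum of edges.

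Repeat the second operation as long as possible. If no loop remains, $\gamma$ is a polygon, and $R(\Sigma_\gamma)=\Phi(\gamma)\ge\rho$ by Lemmas \ref{l:sew} and \ref{l:value}.

Otherwise $\gamma$ has a loop at some $a$ with
\begin{equation}\label{eq:small}
2r<d(a,E_q\setminus\{a\}).
\end{equation}
The disk $D$ on its left has radius $r<\pi/2$, and $\overline D\cap E_q=\{a\}$. Shrink the loop to $a$ through tangent circles. By Lemma \ref{l:move}, the remaining curve $\beta$ satisfies
\[
\Phi(\beta)\ge\rho-(q-2)A(D),\qquad L(\beta)=L(\gamma)-L(\partial D).
\]
If $\beta$ is constant, Lemma \ref{l:value} gives $\rho\le(q-2)A(D)=R(\overline D)$, and we take $\Sigma=\overline D$.

Suppose that $\beta$ is not constant. Choose a point $x\ne a$ on $\beta$ so close to $a$ that $2r+d(x,a)<d(a,E_q\setminus\{a\})$. Every closed disk of radius $r$ with $x$ on its boundary misses $E_q\setminus\{a\}$, and a nonempty open set of these disks also misses $a$. Choose one of the latter whose boundary is not tangent to $\beta$ at $x$. Insert its boundary into $\beta$ by growing it from $x$ through tangent circles. By Lemma \ref{l:move}, the new curve has $\Phi\ge\rho$, and its length is $L(\gamma)$. It is thus $\rho$-shortest and has a corner outside $E_q$, contrary to Lemma \ref{l:short}.
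\end{proof}

\section{Proof of Theorems \ref{main} and \ref{simplest}}\label{s:main}

The circular arcs from $a$ to $b\ne a$ form a compact smooth family $C_\theta$, $\theta\in\mathbb R/2\pi\mathbb Z$. Here $C_0$ is a shortest arc, and $C_\theta$ leaves $a$ at the angle $\theta$ to the right of $C_0$. As $\theta$ increases, the arc moves to the right. Let $\mathcal A$ be the area swept out. Then
\begin{equation}\label{eq:pencil}
\frac{d\mathcal A}{d\theta}>0,\qquad
\frac{dL}{d\theta}=k(\theta)\frac{d\mathcal A}{d\theta},\qquad
k(\theta)=\sin\theta\,\cot\frac{d(a,b)}2 .
\end{equation}
The second formula is the first variation of length. The third comes from the right triangle formed by $a$, the midpoint of $C_0$ and the center of the circle. If $d(a,b)<\pi$, the arc $C_\theta$ is minor for $0\le\theta<\pi/2$ and major for $\pi/2<\theta\le\pi$. If $C_\theta$ is an edge, so are all nearby arcs of the family.

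\begin{lemma}\label{l:finite}
The maximum $H$ of $W/L$ over all cycles exists and is positive. Every polygon satisfies $W\le HL$. The edges of a cycle with $W=HL$ are minor and have curvature $(q-2)/H$.
\end{lemma}

\begin{proof}
Let $H$ be the supremum. It is positive, because the cycle $C-C$ has weight $4\pi$. By cutting at repeated vertices, we can partition the edges of any polygon into cycles. Since $W$ and $L$ are sums over edges, $W\le HL$ for every polygon. If $H$ is finite and equality holds, it holds for each of these cycles.

Take a maximizing sequence of cycles $\gamma_n$. After passing to a subsequence, they have the same vertices in the same order, and their edges converge in the families $C_\theta$. Divide the limit arcs at the points of $E_q$ that they contain. This gives a polygon $\gamma$ with $L(\gamma)=\lim L(\gamma_n)$. By Lemmas \ref{l:usc} and \ref{l:value}, $W(\gamma)\ge\limsup W(\gamma_n)$. Hence $H$ is finite and $W(\gamma)=HL(\gamma)$, so $H$ is attained by a cycle.

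Let $C_{\theta_0}$ be an edge of a cycle with $W=HL$, and replace it by a nearby $C_\theta$. Then $W-HL$ has a local maximum at $\theta_0$. By \eqref{eq:W} and Stokes' formula, $dW=(q-2)\,d\mathcal A$. So \eqref{eq:pencil} gives
\[
\frac{d}{d\theta}(W-HL)=\bigl(q-2-Hk(\theta)\bigr)\frac{d\mathcal A}{d\theta}.
\]
Thus $k(\theta_0)=(q-2)/H>0$, which forces $d(a,b)<\pi$ and $0<\theta_0<\pi$. If $\theta_0\ge\pi/2$, then $k(\theta)<k(\theta_0)$ just beyond $\theta_0$, and $W-HL$ strictly increases there. Hence $\theta_0<\pi/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that $H_0\le H$. Let $\Sigma=(f,\overline\Delta)\in\mathbf F$ have finite perimeter and $R(\Sigma)>0$. Choose an integer $n$ with $nR(\Sigma)>2\pi(q-2)$. The filling $f(z^n)$ has area $nA(\Sigma)$, perimeter $nL(\partial\Sigma)$, and at most $n\,\nb(\Sigma)$ interior points over $E_q$. So Theorem \ref{t:reduce} applies to its boundary with $\rho=nR(\Sigma)$.

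A disk of radius less than $\pi/2$ has $R<2\pi(q-2)<\rho$. The theorem therefore gives a polygon $\gamma$, and
\[
nR(\Sigma)\le W(\gamma)-4\pi<HL(\gamma)\le nHL(\partial\Sigma).
\]
Hence $H_0\le H$.

Now let $\gamma$ be a cycle with $W(\gamma)=HL(\gamma)$, and let $n\gamma$ be $\gamma$ traversed $n$ times. By Lemma \ref{l:sew},
\[
H_0\ge\frac{R(\Sigma_{n\gamma})}{L(n\gamma)}=H-\frac{4\pi}{nL(\gamma)}
\]
for every $n$. Hence $H_0=H$.

By Lemma \ref{l:finite}, the edges of $\gamma$ are minor and have the same positive curvature. Each of them therefore lies in an open hemisphere. With Lemma \ref{l:sew}, this shows that $\Sigma_\gamma\in\mathcal S_0$ and $R(\Sigma_\gamma)+4\pi=HL(\gamma)$.

On the other hand, the boundary of any $\Sigma\in\mathcal S_0$ is a cycle. By Lemma \ref{l:value},
\[
R(\Sigma)+4\pi\le W(\partial\Sigma)\le HL(\partial\Sigma).
\]
This proves (i). If $\Sigma$ attains the maximum, then $W(\partial\Sigma)=HL(\partial\Sigma)$, and Lemma \ref{l:finite} gives (ii) and (iii).
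\end{proof}

\begin{proof}[Proof of Theorem \ref{simplest}]
By \eqref{eq:pencil}, at most one minor arc of curvature $(q-2)/H_0$ runs from one given point to another. So the $4\pi$-extremal surfaces have only finitely many boundaries. The number of edges, the perimeter and $\deg_{\max}$ thus take finitely many values on them, and can be minimized in turn.
\end{proof}

\begin{remark}
Let $E_3=\{0,1,\infty\}$. An extremal cycle has no edge between the antipodal points $0$ and $\infty$. It therefore bounds a symmetric lens $\mathfrak D$ with vertices $0,1$ or $1,\infty$, and its weight is $A(\mathfrak D)+4\pi$. Hence $H_0$ is the number $h_0$ of Theorem C.
\end{remark}

\section{Proof of Theorem \ref{bounded}}

Small disks show that $H_L>0$, and $H_L\le H_0<\infty$. By Theorem \ref{t:reduce},
\begin{equation}\label{eq:HL}
\Phi(\gamma)\le H_L\,L(\gamma)\quad\text{for every curve with }L(\gamma)\le L.
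\end{equation}

A polygon has length at least $2\delta$. A disk of radius less than $\pi/2$ and perimeter $l$ has area at most $l^2/2\pi$. So Theorem \ref{t:reduce} also gives
\[
R(\Sigma)\le\frac{q-2}{2\pi}L(\partial\Sigma)^2\quad\text{if }L(\partial\Sigma)<2\delta .
\]
The perimeters along a maximizing sequence in $\mathbf F(L)$ therefore stay away from $0$.

Let $l>0$ be the least number that is the limit of the perimeters along such a sequence; it exists by a diagonal argument. Parametrized with constant speed, the boundaries in that sequence subconverge to a curve of length at most $l$. By Lemma \ref{l:usc}, this curve has $\Phi\ge H_Ll$. Theorem \ref{t:reduce} now gives a surface with $R\ge H_Ll$ and perimeter at most $l$. This surface is extremal, and it is precise by the choice of $l$. Its boundary is a polygon or a single loop, as the last assertion of the theorem requires.

Let $\Sigma$ be any extremal surface, and put $\gamma=\partial\Sigma$. By \eqref{eq:HL}, the curve $\gamma$ is $R(\Sigma)$-shortest, and no curve of length at most $L(\gamma)$ has a larger $\Phi$. Lemma \ref{l:short} gives $\gamma=C_1+\dots+C_N$ with a common curvature $k\ge0$. The $C_j$ are edges and loops, or copies of one circle that misses $E_q$. This proves (i).

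We move these arcs slightly, with their ends fixed. An edge moves in the family $C_\theta$, and a closed arc moves among the circles tangent to it at its initial point. In both cases Lemma \ref{l:move} applies, and the derivative of length with respect to swept area is the curvature.

The curvature of a major arc strictly decreases as the arc moves to the right, by \eqref{eq:pencil} or by $k=\cot r$. Suppose that two arcs are major. Move one to the right and the other to the left, sweeping out equal areas. This shortens $\gamma$ without decreasing $\Phi$, which is impossible. So (ii) holds. In particular, a circle that misses $E_q$ is traversed only once, and (iii) follows.

Finally, a convex arc that lies in no open hemisphere has curvature $0$ and length at least $\pi$. Moving it to the right keeps its curvature nonpositive. This increases $\Phi$ without increasing the length, which is again impossible. So (iv) holds. \qed

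\section{Notation and terminology}

\noindent
\begin{tabular}{ll}
$\mathbf F$, $\nb$, $R$, $H_0$, $\delta$, $\omega_p$, $\mathbf F(L)$, $H_L$ & Section 1\\
edge, polygon, cycle, $W$ & Definition \ref{def:polygon}\\
$\mathcal S_0$, $\deg_{\max}$ & Definition \ref{def:S0}\\
curve, filling, signed area, $J$, $\Phi$ & Section \ref{s:fill}\\
digon, $\Sigma_\gamma$ & Lemma \ref{l:sew}\\
loop, $\rho$-shortest curve & Section \ref{s:short}\\
$C_\theta$, $H$ & Section \ref{s:main}
\end{tabular}

\end{document}
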